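\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Chaotic scattering off a corrugated Morse surface:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
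\maketitle

\begin{abstract}
The corrugated Morse Hamiltonian describes helium atoms reflected by a copper
surface. Borondo, Fontich and Mart\'in proved that, if a certain Stokes constant
is non-zero, it has a horseshoe with infinitely many symbols and oscillatory
orbits at every large energy. We give a short, self-contained proof under a
weaker hypothesis. In a suitable complex coordinate, the stable manifold of
infinity is a single holomorphic graph, which converges as the energy tends to
infinity. The identity theorem then shows that the stable and unstable manifolds
do not coincide, and this is enough to construct the horseshoe. No exponentially
small quantity has to be estimated.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The model. Main statement}

A helium atom moving in a plane above a copper surface, with horizontal position
$x\in\R/a\Z$ and height $z\in\R$, is described by the Hamiltonian
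\begin{equation}\label{eq:H}
H_{\mathrm{CM}}=\frac{p_x^2+p_z^2}{2m}+De^{-\alpha z}(e^{-\alpha z}-2)
+De^{-2\alpha z}\,V\!\left(\frac{2\pi x}{a}\right),
\qquad V(\theta)=\sum_{l\ge1}r_l\cos l\theta .
\end{equation}
The constants $m,D,\alpha,a$ are positive and fixed. The corrugation $V$ is real
analytic and need not be small. Chaotic trajectories were observed numerically
in~\cite{GBM}, and their existence was proved by Borondo, Fontich and
Mart\'in~\cite{BFM} under a non-degeneracy condition. The aim of this paper is a
simpler proof of their main theorem.

Let $\sigma$ be the shift $\sigma(k)_j=k_{j+1}$ on $\N^\Z$, with the product
topology. An invariant set of a surface map is \emph{hyperbolic} if it carries
two continuous invariant line fields, at an angle bounded away from zero, which
are contracted at a uniform exponential rate by the forward and by the backward
iterates, respectively. An orbit of~\eqref{eq:H} is \emph{oscillatory} if
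$\limsup z(t)=\infty$ and $\liminf z(t)<\infty$, both as $t\to+\infty$ and as
$t\to-\infty$.

\begin{theorem}\label{thm:main}
There is a function $f$ of the coefficients $r_1,r_2,\dots$, defined
in~\eqref{eq:f} by a problem that does not involve the energy, such that if
$f\ne0$ the following holds for every sufficiently large $h$.
\begin{enumerate}
\item[(1)] There are a section $\Sigma\subset\{H_{\mathrm{CM}}=h\}$ of the flow
and a set $\II\subset\Sigma$ such that the Poincar\'e map $\Psi:\II\to\II$ is a
homeomorphism conjugate to $\sigma$. The set $\II$ is hyperbolic for $\Psi$.
\item[(2)] There are oscillatory orbits of energy $h$ through points of $\II$.
\end{enumerate}
\end{theorem}

Theorem~1.1 of~\cite{BFM} has these conclusions under the hypothesis $f_1\ne0$,
where $f_1$ is the first Stokes constant of an inner equation. The next
proposition shows that Theorem~\ref{thm:main} contains that theorem, with the
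same $f_1$, and that our hypothesis usually holds.

\begin{proposition}\label{prop:f}\leavevmode
\begin{enumerate}
\item[(1)] If the constant $f_1$ of~\cite{BFM} is non-zero, then $f\ne0$.
\item[(2)] Let $V=\mu\widetilde V$, where $\widetilde V\not\equiv0$ is fixed.
Then $f\neq0$ for all $\mu\in\R$ outside a closed discrete set. In particular,
$f\ne0$ for all small $\mu\ne0$.
\end{enumerate}
\end{proposition}

\begin{remark}
Both parts of Theorem~\ref{thm:main} need a hypothesis, since for $V=0$ the
vertical motion is periodic or escapes. For the experimental values $r_1=0.06$,
$r_2=0.008$, $r_l=0$ ($l\ge3$), the evidence for $f_1\ne0$ reported
in~\cite{BFM} is numerical, and we do not add to it. Our proof uses only that
$V$ is even, of zero mean and of class $C^2$.
\end{remark}

\subsection{Splitting of the invariant manifolds. Earlier work}

The set $\{z=\infty,\ p_z=0\}$ contains a degenerate periodic orbit in each
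positive energy level. Orbits of this type have stable and unstable manifolds
\cite{McG}, and Moser~\cite{Moser} showed, for the Sitnikov problem, that a
transverse intersection of these manifolds produces a horseshoe with infinitely
many symbols. The proof in~\cite{BFM} follows this plan. The angle of
intersection is exponentially small, and it is computed by the method of
Lazutkin~\cite{Laz} in the Hamilton--Jacobi form of~\cite{BFGS}. This requires
solving an outer and an inner equation, continuing the outer solution around a
singular point, matching the two solutions, and straightening two linear partial
differential equations. The horseshoe then comes from a parabolic
$\lambda$-lemma based on~\cite{GMPS}; see~\cite{GK} for related estimates.

We keep from~\cite{BFM} the reduction to a periodic planar system and the
principle that the inner problem decides the splitting. Two observations make
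the rest shorter.

The first is a choice of coordinate. If $p$ and $Q$ are suitable multiples of
$p_z$ and $e^{-\alpha z}$, then $v=1/(p+iQ)$ is a good coordinate at infinity, at
the turning point of the separatrix, and in the inner region. The inner problem
is just the value $\eps=0$ of a parameter on which the equations depend
regularly. One construction therefore gives the outer and the inner manifolds,
and Montel's theorem replaces the matching.

The second is that the angle is not needed. Two distinct analytic curves have
contact of finite order, and the stretching near infinity overcomes any such
contact if long excursions alternate with shorter ones. So it suffices to prove
that the manifolds do not coincide, which follows from the identity theorem. In
exchange, we obtain neither the asymptotic formula for the splitting nor the
transversality of the primary homoclinic orbits, which are intermediate results
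in~\cite{BFM}.

Several ingredients are classical. The combination $p+iQ$ comes from the
factorization of the Morse Hamiltonian~\cite{IH}. Excluding a symmetric
connection by continuing it along the imaginary axis to an inner problem goes
back to Kruskal and Segur~\cite{KS}; see also~\cite{AM}. For hyperbolic saddles,
non-transverse crossings were exploited in~\cite{Cush,CR,BW}. For a parabolic
orbit at infinity, Paradela and Terracini~\cite{PT} obtained oscillatory motions
from topological transversality. We describe the passage near infinity as a
boundary value problem, following Shilnikov~\cite{Shi}. We concatenate passages
and check hyperbolicity as in the theory of the anti-integrable
limit~\cite{AA,AMB}.

The proof of Theorem~\ref{thm:main} uses no result from these papers. Besides
basic complex analysis and differential equations, it needs only the
Schauder--Tychonoff theorem: a continuous self-map of a non-empty compact convex
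subset of a locally convex space has a fixed point.

\subsection{Structure of the paper}

Section~\ref{sec:coord} introduces the coordinates, defines $f$ and states the
splitting theorem. Section~\ref{sec:chaos} deduces Theorem~\ref{thm:main} from it
and from a description of the passage near infinity. The stable curve is
constructed in Section~\ref{sec:stable} and the splitting theorem is proved in
Section~\ref{sec:split}. Section~\ref{sec:inner} contains the proof of
Proposition~\ref{prop:f}, on which nothing else depends. The passage near
infinity is treated in Appendix~\ref{sec:passage}.

The letters $C,c$ denote positive constants that may change from line to line.
These constants, and those in $\OO(\cdot)$, are independent of $\eps$ except in
Section~\ref{sec:chaos} and Appendix~\ref{sec:passage}, where $\eps$ is fixed.

\section{The reduced system and splitting of separatrices}\label{sec:coord}

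\subsection{Reduction to a planar map}

Given $h>0$, put
\[
\nu=\Big(\frac{4\pi}{a\alpha}\Big)^2,\qquad
\eps=2\sqrt{\frac{D}{\nu h}},\qquad
\theta=\frac{2\pi x}{a},\qquad
Q=\frac\eps2e^{-\alpha z},\qquad
p=\frac{p_z}{\sqrt{2m\nu h}},
\]
and let
\[
E=p^2-\eps Q+Q^2,\qquad \lambda=\big(1-\nu E-\nu V(\theta)Q^2\big)^{-1/2}.
\]
Large energy means small $\eps$. Since
$H_{\mathrm{CM}}=p_x^2/(2m)+\nu h(E+VQ^2)$, on the part of the level $h$ where
$p_x>0$ we have $p_x=\sqrt{2mh}/\lambda$. There we use $\theta$ as time. With
${}'=d/d\theta$, the equations of motion are
\begin{equation}\label{eq:pQ}
p'=\lambda\big(-\eps Q+2(1+V)Q^2\big),\qquad Q'=-2\lambda pQ .
\end{equation}
We also consider~\eqref{eq:pQ} for $\eps=0$, which is the \emph{inner problem},
and for complex $(p,Q)$. The time $\theta$ is always real, and $\lambda$ is the
principal branch. Along all the solutions we use, $\lambda$ is close to $1$.

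Let $P$ be the map from $\theta=0$ to $\theta=2\pi$. Its fixed point $(0,0)$ is
the periodic orbit at infinity. The map $P$ commutes with complex conjugation
and preserves $\{Q>0\}$ in the real plane. Since $V$ is even, it is reversible:
\begin{equation}\label{eq:rev}
RPR=P^{-1},\qquad R(p,Q)=(-p,Q).
\end{equation}

\subsection{Complex coordinates}

Let $w=p+iQ$. Then $w^2-E=Q(\eps+2iw)$, so $(w,E)$ are holomorphic coordinates
wherever $\eps+2iw\ne0$. System~\eqref{eq:pQ} becomes
\begin{equation}\label{eq:wE}
w'=\lambda(E-w^2+2VQ^2),\qquad E'=4\lambda VpQ^2,\qquad
Q=\frac{w^2-E}{\eps+2iw},\qquad p=w-iQ .
\end{equation}
We mostly work with $(v,E)$, where $v=1/w$. Writing
\begin{equation}\label{eq:g}
\eta=Ev^2,\qquad g=\frac{1-\eta}{\eps v+2i},\qquad\text{so that}\qquad
Q=\frac gv,\qquad p=\frac{1-ig}{v},
\end{equation}
we obtain
\begin{equation}\label{eq:vE}
v'=\lambda(1-\eta-2Vg^2),\qquad E'=\frac{4\lambda Vg^2(1-ig)}{v^3},\qquad
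\lambda=\Big(1-\nu\,\frac{\eta+Vg^2}{v^2}\Big)^{-1/2}.
\end{equation}
The antiholomorphic involution $(p,Q)\mapsto(-\bar p,\bar Q)$, which extends $R$
from the real plane, is given by
\begin{equation}\label{eq:sym}
(v,E)\mapsto(-\bar v,\bar E).
\end{equation}

For $V=0$ and $\eps>0$, the real separatrix is $E=0$, $\im v=-1/\eps$. The
following domain contains its outgoing half and its turning point, and avoids
the singularities $v=0$ and $v=-2i/\eps$. For $0\le\eps\le1$ and large $\kappa$,
let
\begin{align*}
\D_\eps&=\{v\in\C\mid \re v-\im v>\kappa,\ \ \eps(\re v+\im v)>-3/2\},\\
\Omega_\eps&=\{(v,E)\in\D_\eps\times\C\mid |Ev^2|\le1/10\}.
\end{align*}
The set $\D_\eps$ is a quadrant. It increases to the half-plane $\D_0$ as
$\eps\to0$.

\subsection{The stable curve. Splitting of the invariant manifolds}

\begin{proposition}\label{prop:stable}
There are $K$ and $\kappa$, depending only on $\nu$ and on a bound for $|V|$,
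such that for $0\le\eps\le1$ the map $P$ is holomorphic near $\Omega_\eps$ and
there is a holomorphic function $\phi_\eps:\D_\eps\to\C$ with the following
properties.
\begin{enumerate}
\item[(1)] $|\phi_\eps(v)|\le K|v|^{-3}\le|v|^{-2}/20$.
\item[(2)] A point $(v,E)\in\Omega_\eps$ has all its forward iterates in
$\Omega_\eps$ if and only if $E=\phi_\eps(v)$.
\item[(3)] $\phi_\eps\to\phi_0$ as $\eps\to0$, uniformly on compact subsets of
$\D_0$.
\end{enumerate}
\end{proposition}

The graph of $\phi_\eps$ is the complex stable curve of infinity. We define
\begin{equation}\label{eq:f}
F(y)=\im\phi_0(-iy)\quad(y>\kappa),\qquad f=\sup_{y>\kappa}|F(y)|.
\end{equation}
Thus $f=0$ exactly when the stable curve of the inner problem is symmetric
under~\eqref{eq:sym}. This condition does not depend on $\kappa$, because $F$ is
real analytic and, by (2), increasing $\kappa$ merely restricts $\phi_0$.

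\begin{theorem}\label{thm:split}
For all sufficiently small $\eps>0$, the graph of $\phi_\eps$ contains a curve
$Q=\chi(p)$, $|p|<\eps/10$, where $\chi$ is holomorphic, real for real $p$, and
$\chi(0)=\eps+\OO(\eps^2)$. If $f\ne0$ and $\eps$ is sufficiently small, then
$\chi$ is not even.
\end{theorem}

By~\eqref{eq:rev}, the curve $Q=\chi(-p)$ is a piece of the unstable curve. So
$\xi_*=(0,\chi(0))$ is a homoclinic point, at which the two curves have a contact
of finite order.

\section{Chaotic dynamics}\label{sec:chaos}

In this section $f\ne0$ and $\eps>0$ is fixed, small enough for
Theorem~\ref{thm:split} to hold. Points are real and are written in the
coordinates $(p,Q)$.

\subsection{The passage near infinity}

The next theorem describes orbits that leave a neighborhood of $\xi_*$ and come
back after $2n$ iterates, with prescribed initial and final values of $p$. It
is proved in Appendix~\ref{sec:passage}.

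\begin{theorem}\label{thm:passage}
There are an open disc $\U\subset\{Q>0\}$ containing $\xi_*$, a number
$\delta>0$ and, for all large $n$, $C^1$ functions
$B_n:[-\delta,\delta]^2\to\R$ with the following properties.
\begin{enumerate}
\item[(1)] For $|s|,|s'|\le\delta$,
\begin{equation}\label{eq:cross}
P^{2n}\big(s,\chi(s)+B_n(s,s')\big)=\big(-s',\chi(s')+B_n(s',s)\big).
\end{equation}
Both end points belong to $\U$, the intermediate iterates lie outside
$\overline\U$, and the $n$-th iterate has $Q=\OO(n^{-2})$.
\item[(2)] As $n\to\infty$, $n^2B_n$ converges in $C^1$ to a function without
zeros.
\end{enumerate}
\end{theorem}

\subsection{Symbolic dynamics. Proof of Theorem~\ref{thm:main}}

\paragraph{Step 1. Orbits with prescribed excursions.}
The function $\Delta(s)=\chi(s)-\chi(-s)$ is analytic, odd and not identically
zero. So it vanishes at $0$ to some odd order $q$. Let
$b_0=\lim n^2B_n(0,0)\neq0$. After decreasing $\delta$, the function $\Delta$ is
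strictly monotone on $[-\delta,\delta]$ and, for $|s|,|s'|\le\delta$ and large
$n$,
\begin{equation}\label{eq:bounds}
|\Delta'(s)|\ge c\,|\Delta(s)|^{1-1/q},\qquad
\frac34\le\frac{n^2B_n(s,s')}{b_0}\le\frac54,\qquad
|\nabla B_n(s,s')|\le\frac{C}{n^2}.
\end{equation}

Fix a large integer $N$. Given $k\in\N^\Z$, put
\[
n_{2j}=2N+k_j,\qquad n_{2j+1}=N .
\]
We look for points $\xi_j=(s_j,Q_j)$ with $P^{2n_j}(\xi_j)=\xi_{j+1}$ for all
$j\in\Z$. By~\eqref{eq:cross} it is enough that
\begin{equation}\label{eq:glue}
Q_j=\chi(s_j)+B_{n_j}(s_j,-s_{j+1})=\chi(-s_j)+B_{n_{j-1}}(-s_j,s_{j-1}).
\end{equation}
The second equality says that $\Delta(s_j)=\Gamma_j(s)$, where $s=(s_j)$ and
\[
\Gamma_j(s)=B_{n_{j-1}}(-s_j,s_{j-1})-B_{n_j}(s_j,-s_{j+1}).
\]
One of the numbers $n_{j-1},n_j$ equals $N$ and the other is at least $2N$.
Hence, by~\eqref{eq:bounds},
\begin{equation}\label{eq:Gamma}
\frac7{16}\le(-1)^j\,\frac{N^2\,\Gamma_j(s)}{b_0}\le\frac54
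\qquad\text{for all } s\in[-\delta,\delta]^\Z .
\end{equation}
For large $N$, the formula $\G_j(s)=\Delta^{-1}(\Gamma_j(s))$ therefore defines a
map $\G$ of $[-\delta,\delta]^\Z$ into itself. The component $\G_j$ depends only
on $s_{j-1},s_j,s_{j+1}$. By~\eqref{eq:bounds} and~\eqref{eq:Gamma}, its three
partial derivatives are
\[
\OO(N^{2-2/q})\cdot\OO(N^{-2})=\OO(N^{-2/q}),
\]
uniformly in $j$ and $k$. Take $N$ so large that their absolute values add up
to at most $1/4$. Then $\G$ is a contraction in the supremum norm. Its fixed
point $s(k)$ gives the points $\xi_j(k)$, and uniqueness gives
$\xi_0(\sigma k)=\xi_2(k)$.

\paragraph{Step 2. The section and the conjugacy.}
By~\eqref{eq:Gamma}, the $s_j$ are non-zero and alternate in sign, and the sign
of $s_0$ does not depend on $k$. Let $\Sigma$ be the part of $\U$ where $p$ has
this sign, regarded as a subset of
$\{H_{\mathrm{CM}}=h,\ \theta=0,\ p_x>0\}$. It is transverse to the flow because
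$\dot\theta>0$. Let $\II=\{\xi_0(k)\mid k\in\N^\Z\}\subset\Sigma$.

By Theorem~\ref{thm:passage}(1) and the sign of $s_1$, all the iterates of $P$
strictly between $\xi_0$ and $\xi_2$ lie outside $\overline\Sigma$. So the first
return map $\Psi$ of $\Sigma$ equals $P^{6N+2k_0}$ in a neighborhood of
$\xi_0(k)$, and
\[
\Psi(\xi_0(k))=\xi_0(\sigma k).
\]
In the same way, $\Psi^{-1}=P^{-6N-2k_{-1}}$ near $\xi_0(k)$. Thus $k_j$ is
determined by the number of iterates of $P$ that $\Psi^j(\xi_0(k))$ needs to
return to $\Sigma$, and this number is a locally constant function on $\II$.
Hence $k\mapsto\xi_0(k)$ is injective and has a continuous inverse.

If $k_j=\tilde k_j$ for $|j|\le J$, the corresponding functions $\G_j$ agree for
$|j|\le2J$. The numbers $m_i=\max_{|j|\le i}|s_j(k)-s_j(\tilde k)|$ then satisfy
$m_i\le m_{i+1}/4$ for $i\le2J$, so $m_1\le2\delta\,4^{-2J}$. Therefore
$k\mapsto\xi_0(k)$ is continuous too, and it conjugates $\sigma$ to
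$\Psi|_\II$.

\paragraph{Step 3. Hyperbolicity.}
The linearization of the second equality in~\eqref{eq:glue} is
\begin{equation}\label{eq:lin}
x_j=\sum_{|i-j|\le1}\frac{\partial\G_j}{\partial s_i}(s(k))\,x_i .
\end{equation}
By contraction, there is a unique bounded sequence $(x_j)_{j\ge0}$ with $x_0=1$
that satisfies~\eqref{eq:lin} for $j\ge1$. Since
$\sup_{i>j}|x_i|\le\frac14\sup_{i\ge j}|x_i|$, we have $|x_j|\le4^{-j}$.

Let $X_j=(x_j,y_j)$, where $y_j$ is the derivative of the first expression for
$Q_j$ in~\eqref{eq:glue} in the direction $(x_j,x_{j+1})$.
Differentiating~\eqref{eq:cross} and using~\eqref{eq:lin} gives
$DP^{2n_j}X_j=X_{j+1}$. Moreover $\|X_0\|\ge1$ and $\|X_j\|\le C4^{-j}$. So the
line $\mathcal E^s(\xi_0)=\R X_0$ is contracted by $D\Psi^j$ by a factor at most
$C16^{-j}$. This line field is invariant, by the uniqueness of $(x_j)$. It is
continuous in $k$, because $x_1$ is the sum of a uniformly convergent Neumann
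series whose terms are continuous in $k$.

The same construction for $j\le0$, with the second expression for $Q_j$, gives a
continuous invariant line field $\mathcal E^u$ contracted by $D\Psi^{-j}$. The
slopes of $\mathcal E^s$ and $\mathcal E^u$ are
\[
\chi'(s_0)+\OO(N^{-2})\qquad\text{and}\qquad-\chi'(-s_0)+\OO(N^{-2}).
\]
They are bounded and differ by $\Delta'(s_0)+\OO(N^{-2})$. Since
$|\Delta'(s_0)|\ge cN^{-2+2/q}$, for large $N$ the angle between the two lines is
bounded below, uniformly in $k$. This proves (1).

\paragraph{Step 4. Oscillatory orbits.}
Choose $k$ unbounded in both directions. The orbit of $\xi_0(k)$ is defined for
all physical times, since $\lambda$ stays close to $1$. At the points $\xi_j$ its
height is bounded. Halfway between $\xi_j$ and $\xi_{j+1}$ we have
$0<Q\le Cn_j^{-2}$, that is, $z\ge(2/\alpha)\log n_j-C$. This proves (2). \qed

\section{The stable curve in the complex domain}\label{sec:stable}

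We drop the subscript $\eps$ and write $P(v,E)=(v_1,E+G(v,E))$. The constants
in this section do not depend on $\kappa$, which will be increased finitely many
times.

\subsection{One period of the flow}

\begin{lemma}\label{lem:period}
If $\kappa$ is large, then $P$ is holomorphic on $\{v\in\D,\ |Ev^2|<1/2\}$, and
there
\begin{equation}\label{eq:period}
|v_1-v-2\pi(1-Ev^2)|\le C_0|v|^{-1},\qquad |G(v,E)|\le C_0|v|^{-4}.
\end{equation}
The constant $C_0$ depends only on $\nu$ and on a bound for $|V|$.
\end{lemma}

\begin{proof}
For $v\in\D$ we have $|v|>\kappa/\sqrt2$ and $|\eps v+2i|>1/3$. Hence
$\eps|v|\le7|\eps v+2i|$. Consider the solution of~\eqref{eq:vE} that starts at
$(v,E)$. As long as $|\eta(\theta)|\le1$ and $|v(\theta)-v|\le|v|/14$, we have
$|\eps v(\theta)+2i|\ge|\eps v+2i|/2$, and therefore
\[
g=\OO(1),\quad \lambda=1+\OO(|v|^{-2}),\quad v'=\OO(1),\quad
E'=\OO(|v|^{-3}),\quad \eta',\,g'=\OO(|v|^{-1}).
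\]
For large $\kappa$, the two conditions thus persist on $[0,2\pi]$. Denoting
initial values by the subscript $0$, we get
\[
v'=1-\eta_0-2g_0^2V(\theta)+\OO(|v|^{-1}),\qquad
E'=4g_0^2(1-ig_0)v_0^{-3}V(\theta)+\OO(|v|^{-4}).
\]
Since $V$ has zero mean, integration gives~\eqref{eq:period}.
\end{proof}

In particular, for large $\kappa$,
\begin{equation}\label{eq:step}
|v_1-v-2\pi|\le1\qquad\text{on }\Omega .
\end{equation}
A step of this kind has length less than $8$ and increases both $\re v-\im v$
and $\re v+\im v$ by more than $4$. Let $d(v)=1+\operatorname{dist}(v,\partial\D)$.
If $v_n$ is reached from $v_0\in\D$ by $n$ such steps, then $v_n\in\D$,
$|v_n|>2n$ and $|v_n-v_0|\le8n$, and
\begin{equation}\label{eq:growth}
|v_n|\ge(|v_0|+n)/6,\qquad d(v_n)\ge1+2n .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:stable}}

\paragraph{Existence.}
Let $K=6^4C_0$, and take $\kappa$ so large that $K/|v|\le1/20$ on $\D$. Let
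$\mathcal K$ be the set of holomorphic functions $\phi$ on $\D$ with
$|\phi(v)|\le K|v|^{-3}$. It is convex and, by Montel's theorem, compact for
locally uniform convergence. Given $\phi\in\mathcal K$ and $v_0\in\D$, let
$v_{n+1}$ be the first component of $P(v_n,\phi(v_n))$, and set
\begin{equation}\label{eq:T}
\mathcal T\phi(v_0)=-\sum_{n\ge0}G(v_n,\phi(v_n)).
\end{equation}
By~\eqref{eq:period} and~\eqref{eq:growth}, the $n$-th term is bounded by
$K(|v_0|+n)^{-4}$, and these bounds add up to at most $K|v_0|^{-3}$. So
$\mathcal T$ maps $\mathcal K$ continuously into itself, and it has a fixed point
$\phi$. This function satisfies (1) and
$\phi(v_1)=\phi(v_0)+G(v_0,\phi(v_0))$. The last identity says that $P$ maps the
graph of $\phi$ into itself.

\paragraph{The distance to the graph.}
Let $A(v,E)=E-\phi(v)$. On $\Omega$,
\[
|A\circ P-A|=|G(v,E)+\phi(v)-\phi(v_1)|\le\frac{C}{|v|^3d(v)} .
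\]
For the term $G$ we have used $d(v)\le1+|v|$. For $\phi(v)-\phi(v_1)$, the bound
follows directly from (1) if $d(v)\le33$, and otherwise from Cauchy's estimate in
the disc of center $v$ and radius $(d(v)-1)/2$.

The function $A\circ P$ vanishes where $A$ does, so $A\circ P=MA$ with $M$
holomorphic. On the circle $|Ev^2|=1/10$ we have $|A|\ge|v|^{-2}/20$. The maximum
principle in $E$ then gives $|M-1|\le C/(|v|d(v))$ on $\Omega$. Increase $\kappa$
so that this is at most $1/2$. By~\eqref{eq:growth}, if the iterates $(v_j,E_j)$
of a point belong to $\Omega$ for $0\le j<n$, then
\begin{equation}\label{eq:product}
A(v_n,E_n)=A(v_0,E_0)\prod_{j<n}M(v_j,E_j),\qquad
|M(v_j,E_j)-1|\le\min\Big\{\frac12,\frac{C}{(1+j)^2}\Big\}.
\end{equation}
The product is bounded above and bounded away from zero, uniformly in $n$.

If all the iterates belong to $\Omega$, then $|v_n|\to\infty$, so
$A(v_n,E_n)\to0$. By~\eqref{eq:product}, $A(v_0,E_0)=0$. This proves (2).

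\paragraph{The limit $\eps\to0$.}
By (1) and Montel's theorem, every sequence $\eps\to0$ has a subsequence along
which $\phi_\eps$ converges locally uniformly on $\D_0$. Since~\eqref{eq:vE} is
continuous in $\eps$, the graph of the limit is a subset of $\Omega_0$ that the
map $P$ for $\eps=0$ sends into itself. By (2), the limit is $\phi_0$. This
proves (3). \qed

\section{Difference between the invariant curves. Proof of
Theorem~\ref{thm:split}}\label{sec:split}

\paragraph{The curve near the turning point.}
Write $v=(u-i)/\eps$ with $|u|\le1/4$. For small $\eps$ these points belong to
$\D_\eps$, and on the graph of $\phi_\eps$ above them $\eta=\OO(\eps)$.
By~\eqref{eq:g},
\[
\frac p\eps=\frac{u}{1+u^2}+\OO(\eps),\qquad
\frac Q\eps=\frac{1}{1+u^2}+\OO(\eps).
\]
On the circles $|u|=1/8$ and $|u|=1/4$ we have $|u/(1+u^2)|\ge8/65>1/10$. By
Rouch\'e's theorem, each value $p$ with $|p|<\eps/10$ is taken exactly once in
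$|u|<1/4$, counting multiplicity, and this happens at a point with $|u|<1/8$.
This defines a holomorphic function $Q=\chi(p)$ with
$\chi(0)=\eps+\OO(\eps^2)$.

\paragraph{The curve is real.}
Let $(p,Q)$ be a point of this curve, with forward orbit $(v_n,E_n)$.
By~\eqref{eq:growth} and Proposition~\ref{prop:stable}(1), $|\eps v_n|\ge1/8$ and
$\eta_n=\OO(\eps)$. The orbit of $(\bar p,\bar Q)$ is the complex conjugate
orbit. Since $\bar p+i\bar Q$ is the conjugate of $p-iQ=(1-2ig)/v$, its
coordinates are
\[
\tilde v_n=\overline{\Big(v_n\,\frac{\eps v_n+2i}{\eps v_n+2i\eta_n}\Big)},
\qquad\tilde E_n=\bar E_n .
\]
The fraction is uniformly bounded, so $\tilde E_n\tilde v_n^2=\OO(\eps)$. Also
$\tilde v_0=(\tilde u-i)/\eps$ with $\tilde u=\bar u+\OO(\eps)$, so
$|\tilde u|<1/4$ and $\tilde v_0\in\D_\eps$. By~\eqref{eq:step} and induction,
the conjugate orbit stays in $\Omega_\eps$. Hence it lies on the graph of
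$\phi_\eps$, and the uniqueness in the previous paragraph gives
$\chi(\bar p)=\overline{\chi(p)}$.

\paragraph{The splitting.}
Suppose that $\chi$ is even. Then the real arc $Q=\chi(p)$ is invariant
under~\eqref{eq:sym}. So the identity
\[
\phi_\eps(v)=\overline{\phi_\eps(-\bar v)}
\]
holds along an arc of values of $v$. Both sides are holomorphic on
$\{v\in\D_\eps\mid-\bar v\in\D_\eps\}$, which is the open square whose diagonal
joins $-i\kappa$ to $-3i/(2\eps)$. The identity therefore holds on the whole
square, and
\[
\im\phi_\eps(-iy)=0\qquad\text{for }\kappa<y<\frac{3}{2\eps}.
\]
If this happens for a sequence $\eps\to0$, Proposition~\ref{prop:stable}(3) gives
$F\equiv0$, that is, $f=0$. \qed

\section{The inner problem. Proof of Proposition~\ref{prop:f}}\label{sec:inner}

Throughout this section $\eps=0$.

\subsection{Comparison with the constant $f_1$}

We recall how $f_1$ is defined in~\cite[Sections 6 and 8]{BFM}, writing $\zeta$
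for their inner variable. One takes a solution $T^-(\zeta,\theta)$ of
\[
\partial_\theta T+\frac\nu2(\partial_\theta T)^2+2\zeta^2(\partial_\zeta T)^2
-\frac{1+V(\theta)}{8\zeta^2}=0
\]
that is $2\pi$-periodic in $\theta$, holomorphic in a half-plane
$\im\zeta<c\re\zeta-C$, and satisfies there
\[
T^-=\OO(\zeta^{-1}),\qquad \partial_\theta T^-=\OO(\zeta^{-2}),\qquad
\partial_\zeta T^-=\frac1{4\zeta^2}+\OO(\zeta^{-3}).
\]
With $T^+(\zeta,\theta)=-\overline{T^-(-\bar\zeta,-\theta)}$ for real $\theta$,
the constant is
\[
f_1=\lim_{y\to\infty}e^{y}\,(T^+-T^-)(-iy,0).
\]
We show that $f=0$ implies $f_1=0$.

The equation for $T$ is the Hamilton--Jacobi equation of~\eqref{eq:pQ} at
$\eps=0$, with $1+\nu\partial_\theta T=1/\lambda$. So the surfaces
\[
Q=\frac1{2i\zeta},\qquad p=2\zeta\,\partial_\zeta T^\pm(\zeta,\theta)
\]
are invariant. Let $\xi^\pm$ be their points with $\zeta=-iy$ and $\theta=0$,
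for large $y$. These two points have the same $Q$ and are exchanged
by~\eqref{eq:sym}. On the surface of $T^-$,
\[
\zeta'=2\lambda p\zeta=1+\OO(\zeta^{-1}),\qquad v=\zeta+\OO(1),\qquad
Ev^2=\OO(\zeta^{-1}).
\]
Hence the forward orbit of $\xi^-$ stays in $\Omega_0$, and $\xi^-$ lies on the
graph of $\phi_0$.

If $f=0$, this graph is symmetric under~\eqref{eq:sym}, so it contains $\xi^+$ as
well. On the graph, \eqref{eq:g} gives $1/(2iQ)=v/(1-\eta)=v+\OO(1)$. By Cauchy's
estimate this function has derivative $1+\OO(1/y)$ on the disc $|v+iy|<y/4$, so
it is injective there. Thus $\xi^+=\xi^-$, which means that
$\partial_\zeta(T^+-T^-)(-iy,0)=0$ for all large $y$. Since $T^\pm\to0$, we get
$(T^+-T^-)(-iy,0)=0$, and so $f_1=0$. This proves (1).

\subsection{Dependence on the amplitude}

Let $V=\mu\widetilde V$ with $\widetilde V=\sum\tilde r_l\cos l\theta$, and fix
any $\mu_0>0$. Section~\ref{sec:stable} does not use that $V$ is real. Taking
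$\mathcal K$ to consist of holomorphic functions of $(v,\mu)$, we find that
$\phi_0$ is holomorphic in $\mu$ for $|\mu|<\mu_0$, with one choice of $\kappa$.

At $\mu=0$ we have $G=0$, $\phi_0=0$, $g=1/(2i)$ and $v'=1$.
Differentiating~\eqref{eq:T} term by term and using~\eqref{eq:vE}, we obtain
\[
\phi_0(v)=\frac\mu2\int_0^\infty\frac{\widetilde V(\theta)}{(v+\theta)^3}\,d\theta
+\OO(\mu^2).
\]
For real $\mu$, evenness and the residue theorem give
\[
F(y)=\frac{\mu}{4i}\int_{-\infty}^\infty
\frac{\widetilde V(\theta)}{(\theta-iy)^3}\,d\theta+\OO(\mu^2)
=-\frac{\pi\mu}{8}\sum_{l\ge1}l^2\,\tilde r_l\,e^{-ly}+\OO(\mu^2).
\]
The last sum is non-zero for some $y>\kappa$. For this $y$, $F(y)$ is a real
analytic function of $\mu\in(-\mu_0,\mu_0)$ that is not identically zero, so its
zeros are isolated. Since $\mu_0$ is arbitrary, (2) follows. \qed

\appendix

\section{Proof of Theorem~\ref{thm:passage}}\label{sec:passage}

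Here $\eps>0$ is fixed. We follow an orbit that starts at distance of order
$n^{-2}$ from the stable curve for $n$ periods, and then join two such orbits by
reversibility. For complex $s,b$ near $0$, let $\xi(s,b)$ be the point
$(p,Q)=(s,\chi(s)+b)$. We write $L=2\pi n$.

\begin{lemma}\label{lem:half}
There are a closed disc $U\subset\C$ centered at $0$ and a holomorphic function
$\ell$ without zeros on $U$ with the following property. Put
$\omega^2=\ell(s)\beta$. For large $n$, $s\in U$ and $|\omega|\le2$, the point
$P^n(\xi(s,\beta/L^2))$ is defined and depends holomorphically on $(s,\beta)$.
At this point $Q=\OO(L^{-2})$ and
\begin{equation}\label{eq:limit}
(Lp,\,L^2E)\longrightarrow(\omega\cot\omega,\,-\omega^2)
\qquad\text{as }n\to\infty,
\end{equation}
uniformly in $(s,\beta)$.
\end{lemma}

\begin{proof}
The function $A=E-\phi_\eps(v)$ has non-zero differential and vanishes at the
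points $\xi(s,0)$. Hence $A(\xi(s,b))=b\,\gamma(s,b)$, with $\gamma$ holomorphic
and non-zero near $(0,0)$. Define
\[
\ell(s)=-\gamma(s,0)\prod_{j\ge0}M\big(P^j(\xi(s,0))\big).
\]
By~\eqref{eq:product}, $\ell$ is holomorphic and non-zero on a small disc $U$.
Let $(v_j,E_j)$ be the iterates of $\xi(s,\beta/L^2)$, and let
$A_j=A(v_j,E_j)$. All the limits below are uniform in $(s,\beta)$.

\emph{First part of the orbit.} While the previous iterates remain in
$\Omega_\eps$, we have $|A_j|\le CL^{-2}$ and $|v_j|\le C+8j$. Therefore
\[
|E_jv_j^2|\le C(C+8j)^2L^{-2}+1/20 .
\]
So there is $\tau\in(0,1/2)$ such that, for large $n$, the iterates stay in
$\Omega_\eps$ for $j\le J:=\lfloor\tau n\rfloor$. As $n\to\infty$, each fixed
factor in~\eqref{eq:product} tends to the corresponding factor of $\ell(s)$, and
the product of the factors beyond the $i$-th is $1+\OO(1/i)$. Consequently
\begin{equation}\label{eq:Aj}
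L^2A_j\to-\omega^2\qquad\text{as } j,n\to\infty,\ \ j\le J .
\end{equation}
The numbers $Y_j=v_j/L$ are bounded for $j\le J$, and $Y_0\to0$.
By~\eqref{eq:period} and the equality $E_jv_j^2=L^2A_jY_j^2+\OO(|v_j|^{-1})$,
\[
Y_{j+1}-Y_j=\frac1n\big(1+\omega^2Y_j^2+\rho_j\big),\qquad
\rho_j=-(L^2A_j+\omega^2)Y_j^2+\OO\big((1+j)^{-1}\big).
\]
The $\rho_j$ are bounded, and~\eqref{eq:Aj} gives
$\frac1n\sum_{j<J}|\rho_j|\to0$. So this is a perturbed Euler scheme for
$dY/dt=1+\omega^2Y^2$, $Y(0)=0$. The solution $\tan(\omega t)/\omega$ is regular
on $[0,\tau]$, because $|\omega\tau|<1$. By Gronwall's inequality,
$Y_J\to\tan(\omega\tau)/\omega$, and this limit is bounded away from zero. Since
also $\phi_\eps(v_J)=\OO(L^{-3})$, after $J$ periods
\[
(Lw,\,L^2E)\to(\omega\cot\omega\tau,\,-\omega^2).
\]

\emph{Second part of the orbit.} In~\eqref{eq:wE} put $\hat w=Lw$,
$\hat E=L^2E$ and $t=\theta/L$. For bounded $(\hat w,\hat E)$ we have
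$Q=\OO(L^{-2})$, $p=\OO(L^{-1})$ and $\lambda=1+\OO(L^{-2})$, so that
\[
\frac{d\hat w}{dt}=\hat E-\hat w^2+\OO(L^{-2}),\qquad
\frac{d\hat E}{dt}=\OO(L^{-2}).
\]
The limit system has the solution $(\omega\cot\omega t,-\omega^2)$, which is
regular for $0<t\le1$ because $|\omega|\le2<\pi$. By Gronwall's inequality, our
solution exists up to $t=1$ and converges to this one. Since
$Lp=\hat w+\OO(L^{-1})$, \eqref{eq:limit} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:passage}]
Real data give real orbits, so~\eqref{eq:limit} shows that $\ell$ is real on the
real axis. Let $\xi=\xi(s,\beta/L^2)$ and $\xi'=\xi(s',\beta'/L^2)$.
By~\eqref{eq:rev},
\[
P^n(\xi)=RP^n(\xi')\qquad\text{implies}\qquad P^{2n}(\xi)=R\xi'.
\]
Near the origin $(p,E)$ are coordinates, since $\partial_QE=-\eps$ there. So the
first equality means that the values of $Lp$ at $P^n(\xi)$ and $P^n(\xi')$ are
opposite and the values of $L^2E$ are equal. These are two holomorphic equations
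in $(s,s',\beta,\beta')$. By Lemma~\ref{lem:half} they converge uniformly, and
hence in $C^1$ on a smaller domain, to
\[
\omega\cot\omega+\omega'\cot\omega'=0,\qquad\omega^2-\omega'^2=0,
\qquad\text{where }\ \omega^2=\ell(s)\beta,\ \ \omega'^2=\ell(s')\beta' .
\]
This system has the solution $\omega^2=\omega'^2=\pi^2/4$. It is non-degenerate,
because the derivative of $\omega\cot\omega$ with respect to $\omega^2$ equals
$-1/2$ there.

Restrict now to real variables. By the implicit function theorem, for small
$\delta$, $|s|,|s'|\le\delta$ and large $n$, our equations have a unique solution
$(\beta,\beta')$ near $\frac{\pi^2}{4}(1/\ell(s),1/\ell(s'))$, and it converges
to this pair in $C^1$. Put $B_n(s,s')=\beta/L^2$. The equations are unchanged
when $\xi$ and $\xi'$ are exchanged, so $\beta'/L^2=B_n(s',s)$. This
gives~\eqref{eq:cross}. It also gives (2), with the limit $1/(16\ell(s))$.

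It remains to locate the iterates. Let $v_*=-i/\chi(0)$ be the $v$-coordinate of
$\xi_*$, and let $\U$ be the set of real points with $|v-v_*|<1$. This is a disc
in $\{Q>0\}$ with $R\,\U=\U$. It contains $\xi$ and $\xi'$ when $\delta$ is small
and $n$ is large. For $1\le j\le J$, the iterate $P^j(\xi)$ satisfies
$|v_j-v_0|>2$, by~\eqref{eq:step}. For $J\le j\le n$ it satisfies
$w=\OO(L^{-1})$. In both cases it lies outside $\overline\U$. The same holds for
$P^j(\xi')$, and therefore for $P^{2n-j}(\xi)=RP^j(\xi')$. The bound on $Q$ at
$P^n(\xi)$ is part of Lemma~\ref{lem:half}.
\end{proof}

\end{document}
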